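# Distributional chaos lifts to every extension of a system with specification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foryś, Oprocha and Wilczyński lifted distributional chaos of type 1 (DC1) from a mixing sofic shift to an extension, assuming that the fibre over a fixed point is finite and consists of periodic points. We remove every assumption on the fibres. Each extension of a nontrivial surjective system with specification is uniformly DC1 of all orders, on a Mycielski set with dense projection. For invariant scrambled sets some fibre condition is unavoidable, and we find the optimal one. We also prove that an independence set forces DC1 if and only if it is piecewise syndetic. Hence every semi-horseshoe gives DC1, and so does shadowing together with positive entropy.

## 1. Introduction

A *system* $(X,f)$ is a nonempty compact metric space with a continuous self-map. All metrics are written $d$. A *Mycielski set* is a countable union of Cantor sets. A point is *transitive* if its $\omega$-limit set is the whole space. A set $M$ is *invariant* if $f(M)\subset M$.

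A nonempty compact set $C$ is *mean proximal* if
$$\liminf_{m\to\infty}\frac1m\sum_{t<m}\operatorname{diam}f^t(C)=0.$$
It is *uniformly recurrent* if $\liminf_{t\to\infty}\max_{x\in C}d(f^tx,x)=0$. A tuple $(x_1,\dots,x_n)$ is *$\delta$-apart* if
$$\{t\ge0:\ \min_{i\ne j}d(f^tx_i,f^tx_j)>\delta\}$$
has upper density $1$. Thus $(x,x')$ is a DC1 pair exactly when $\{x,x'\}$ is mean proximal and $(x,x')$ is $\delta$-apart for some $\delta>0$.

Call an infinite set $M$ **fully scrambled** if:

- every nonempty finite subset of $M$ is mean proximal;
- for every $n\geq2$ there is $\delta_n>0$ such that every $n$-tuple of distinct points of $M$ is $\delta_n$-apart.

In the usual terminology, $M$ is distributionally $n$-$\delta_n$-scrambled for all $n$ simultaneously. For uncountable $M$, the case $n=2$ is uniform DC1.

### Previous results

Foryś, Oprocha and Wilczyński [FOW, Theorems 16 and 17] proved the following.

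1. A nontrivial surjective system with specification and a fixed point has a dense invariant Mycielski distributionally $\delta$-scrambled set. They credit Doleželová with an independent version under an extra assumption on periodic points.
2. Let $X$ factor onto an infinite mixing sofic shift with a fixed point $p$. If the fibre over $p$ is finite and consists of periodic points, then $X$ is uniformly DC1. If the fibre is finite and consists of fixed points, the scrambled set can be chosen invariant.

The second statement continues the work begun in [OW]. Chaos of the factor alone is not enough: a distributionally chaotic system can have an extension without distributionally scrambled pairs [H].

Li, Lü and Xiao [LLX] added uniform mean chaos to the first statement and asked for a version for $n$-tuples (their Question 3.21).

Positive entropy is equivalent to the existence of an independence set of positive density [HY, KL]. It implies the weaker property DC2 [D], but not DC1 [P]. Li, Li and Tu [LLT] asked whether transitivity, shadowing and positive entropy together imply DC1. Positive answers were known under further assumptions, such as a periodic point or weak mixing [LLT], limit shadowing [K1], or a zero-dimensional space (see the introduction of [K2]).

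### New results

Recall that $(Y,g)$ has *specification* if for each $\varepsilon>0$ there is $N$ such that any finitely many orbit segments, on time intervals at least $N$ apart, are $\varepsilon$-traced by one orbit. No periodicity is required. For surjective $g$ this immediately gives the following two properties, which are all that we use.

**(S1)** For nonempty open $U_1,\dots,U_r\subset Y$ there is $N\geq1$ with the following property. If $J\subset\mathbb N_0$ is finite with gaps at least $N$, and $s:J\to\{1,\dots,r\}$, then some $y$ satisfies $g^ty\in U_{s(t)}$ for all $t\in J$.

**(S2)** For every nonempty open $U$, every $w\in Y$, every $\varepsilon>0$ and all sufficiently large $m$, some $y\in U$ satisfies $d(g^ty,g^tw)<\varepsilon$ for $\varepsilon m\le t\le m$.

Property (S1) implies surjectivity and topological mixing. If $Y$ has more than one point, it therefore has no isolated points.

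**Theorem A (arbitrary extensions).** *Let $(Y,g)$ have more than one point and satisfy (S1) and (S2). Let $\pi:(X,f)\to(Y,g)$ be any factor map. Then there is a fully scrambled Mycielski set $M\subset X$ such that $\pi|_M$ is injective and $\pi(M)$ is a dense, fully scrambled set of transitive points.*

**Theorem B (invariant sets).**

1. *In Theorem A, suppose that $g(p)=p$ and that every invariant probability measure on $\pi^{-1}(p)$ is concentrated on fixed points of $f$. Then $M$ can be chosen invariant, with $\pi(M)\cup\{p\}$ fully scrambled. Moreover, $M$ is an increasing union of mean proximal, uniformly recurrent Cantor sets.*
2. *This fibre condition is optimal. Let $(F,h)$ be any system with an invariant probability measure not concentrated on fixed points. Then the one-sided full 2-shift has an extension whose fibres over both fixed points are conjugate to $(F,h)$, and in which every invariant DC1-scrambled set lies in the union of these two fibres.*

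The fibre in part 1 may be uncountable. For $\pi=\mathrm{id}$, part 1 gives the dense invariant distributionally $n$-$\delta_n$-scrambled sets sought in [LLX], with one set serving all $n$.

A set $S\subset\mathbb N_0$ is an *independence set* for $(A_0,A_1)$ if $\bigcap_{t\in J}f^{-t}A_{s(t)}\neq\emptyset$ for all finite $J\subset S$ and all $s:J\to\{0,1\}$. It is *piecewise syndetic* if, for some $G$, there are arbitrarily long intervals within which every $G$ consecutive integers include an element of $S$.

**Theorem C (the exact threshold).** *For an infinite set $S\subset\mathbb N_0$ the following are equivalent.*

1. *$S$ is piecewise syndetic.*
2. *Every system in which $S$ is an independence set for two disjoint closed sets has a fully scrambled Cantor set.*
3. *Every such system has a DC1 pair.*

A *semi-horseshoe* is a compact $f^k$-invariant set, for some $k\geq1$, on which $f^k$ factors onto the one-sided or two-sided full 2-shift.

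**Corollary D.** *Each of the following has a fully scrambled Cantor set:*

- (a) *a system with a semi-horseshoe;*
- (b) *a system with shadowing and positive entropy;*
- (c) *a $C^1$ partially hyperbolic diffeomorphism of a closed manifold, in the sense of [HLXY];*
- (d) *a positive-entropy affine homeomorphism of a compact metric abelian group.*

Part (b) answers the question of Li, Li and Tu, without assuming transitivity.

The main new tool is Theorem 3.1. Its proof uses an extremal invariant measure on the space of compact sets that project onto the factor. Obtaining asymptotic orbits from tail $\sigma$-algebras is an idea of Blanchard, Host and Ruette [BHR], developed further in [HLY]. The minimal subsystem in Section 5 comes from [FOW], and the passage from one orbit to an invariant Mycielski set follows [LLX].

## 2. Preliminaries

Let $2^X$ be the compact space of nonempty compact subsets of $X$, with the Hausdorff metric $d_H$. Its Borel $\sigma$-algebra is generated by the sets $\{K:K\cap U\ne\emptyset\}$ with $U$ open.

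The mean proximal sets form a $G_\delta$ subset of $2^X$. It is the intersection over $l\geq1$ of the open sets
$$\Big\{C:\ \frac1m\sum_{t<m}\operatorname{diam}f^tC<\frac1l\ \text{ for some }m>l\Big\}.\tag{1}$$
The $\delta$-apart tuples form a $G_\delta$ subset of $X^n$. It is the intersection of the open sets
$$\Big\{(x_i):\ \#\{t<m:\min_{i\neq j}d(f^tx_i,f^tx_j)>\delta\}>(1-\tfrac1l)m\ \text{ for some }m>l\Big\}.\tag{2}$$
Uniform recurrence is likewise a $G_\delta$ condition.

Uniform continuity gives three further facts.

- **(U1)** Continuous equivariant maps send mean proximal sets to mean proximal sets.
- **(U2)** If the image of a tuple under such a map is $\delta$-apart, the tuple is $\delta'$-apart, where $\delta'>0$ depends only on $\delta$ and the map.
- **(U3)** Given $\eta>0$ and $L$, there is $\delta>0$ such that $d(u,v)>\delta$ whenever $d(f^tu,f^tv)\ge\eta$ for some $0\le t\le L$.

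A continuous map is *semi-open* if the image of every nonempty open set has nonempty interior. Finite products of semi-open maps are semi-open. Preimages of residual sets under semi-open maps are residual.

We use the Kuratowski–Mycielski theorem in the following form; see [A, Theorem 5.10] or [LLX, Theorem 1.1 and Lemma 2.1].

**Lemma 2.1.** *Let $K$ be a compact metric space without isolated points. Let $\mathcal Q\subset2^K$ and $R_n\subset K^n$, for $n\ge1$, be residual. Then there are Cantor sets $C_1\subset C_2\subset\cdots$ in $\mathcal Q$, with dense union, such that every $n$-tuple of distinct points of the union lies in $R_n$.*

Indeed, by Kuratowski's theorem the Cantor sets satisfying the tuple conditions are residual in $2^K$. The union maps $(2^K)^r\to2^K$ are continuous and open. So one can take the successive finite unions of a generic sequence of compact sets.

For the rest of this section, $(Y,g)$ is as in Theorem A. If $g$ has fixed points, let $p$ be any specified one. Otherwise, omit everything that refers to $p$.

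**Lemma 2.2.** *For each $n\ge2$ there is $\delta_n>0$ with the following property. For any distinct $k_1,\dots,k_n\ge0$ there is $w\in Y$ such that, for every $t\ge0$, the points $g^{t+k_1}w,\dots,g^{t+k_n}w,p$ have pairwise distances greater than $3\delta_n$.*

*Proof.* Choose nonempty open sets $U_0,U_1$ whose closures are at distance $\eta>0$, with $p\in U_1$. Let $N$ be given by (S1). Put
$$r=\binom n2,\qquad L=24rN,\qquad I_q=[qL,(q+1)L).$$
List the differences $|k_i-k_j|$, $i<j$, as $e_1,\dots,e_r$. Put $\ell_a=e_a$ if $e_a\ge N$, and $\ell_a=Ne_a$ otherwise. Then $\ell_a\ge N$.

For $q\ge0$ and $1\le a\le r$, we choose integers $t(q,a)\in I_q$ in lexicographic order, so that all the numbers $t(q,a)$ and $t(q,a)+\ell_a$ are mutually at least $N$ apart.

To see that this is possible, note that the numbers already chosen form $2r$ families. Each family has at most one member in each interval of some translate of $(I_q)_q$. Hence at most $6r$ of these numbers lie within $N$ of $I_q$, and at most $6r$ lie within $N$ of $I_q+\ell_a$. Each of these at most $12r$ constraints excludes fewer than $2N$ candidates. So fewer than $L$ candidates are excluded.

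By (S1) and compactness there is $w$ with
$$g^{t(q,a)}w\in\overline{U_0},\qquad g^{t(q,a)+\ell_a}w\in\overline{U_1}\qquad\text{for all }q,a.$$
Given $s\ge0$ and $a$, there is therefore $t\in[s,s+2L]$ with $d(g^tw,g^{t+\ell_a}w)\ge\eta$ and $d(g^tw,p)\ge\eta$. If $e_a<N$, apply the triangle inequality along $N$ steps of length $e_a$. In either case we obtain $t'\in[s,s+2L+N^2]$ with
$$d(g^{t'}w,g^{t'+e_a}w)\ge\eta/N.$$
By (U3), both $d(g^sw,g^{s+e_a}w)$ and $d(g^sw,p)$ exceed a positive constant that is independent of $s$ and of the $k_i$. Call this constant $3\delta_n$. ∎

**Lemma 2.3.** *The following sets are dense $G_\delta$ sets:*

1. *the $\delta_n$-apart tuples in $Y^n$;*
2. *for distinct $k_1,\dots,k_n\geq0$, the set of $y$ for which $(g^{k_1}y,\dots,g^{k_n}y,p)$ is $\delta_n$-apart;*
3. *the set of $y$ for which $\{y,p\}$ is mean proximal;*
4. *the set of transitive points.*

*Proof.* Part 4 follows from mixing. For the other parts, by Baire's theorem it suffices to satisfy the open condition (1) or (2), for a fixed $l$, inside prescribed nonempty open sets.

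Apply (S2) with $\varepsilon$ sufficiently small and then $m$ sufficiently large. For part 1, take $w$ from Lemma 2.2 with $k_i=i$, and trace $g^iw$ in the $i$th coordinate. For part 2, trace the point $w$ of Lemma 2.2. In both cases, if $\varepsilon<\delta_n$, the required distances exceed $\delta_n$ for $\varepsilon m\le t\le m-\max k_i$. For part 3, trace $p$. ∎

## 3. The lifting theorem

The auxiliary system $\Theta$ below is needed only for Theorem C.

**Theorem 3.1.** *Let $(X,f)$, $(\Theta,\tau)$ and $(Y,g)$ be invertible systems, with $Y$ satisfying (S1). Let $(\rho,\pi):X\to\Theta\times Y$ be a factor map. Then there is a compact set $K\subset X$, on which $\rho$ is constant, such that:*

- (a) *$\pi|_K:K\to Y$ is onto and semi-open;*
- (b) *for each $\varepsilon>0$ there is a finite set $F\subset K$ with $d_H(F,K)\le\varepsilon$ and $\operatorname{diam}f^tF\le\varepsilon$ for all large $t$;*
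- (c) *the mean proximal sets are residual in $2^K$.*

We first prove a relative form of the classical fact that a Bernoulli process is independent of the tail of any finite-valued process jointly stationary with it. For a partition $P$ and a transformation $T$, write $P_a^b=\bigvee_{t=a}^bT^{-t}P$.

**Lemma 3.2.** *Let $T$ be an invertible probability-preserving transformation, and let $\mathcal A$ be a $\sigma$-algebra with $T^{-1}\mathcal A=\mathcal A$. Let $P,Q$ be finite partitions, with $P$ finer than $Q$. Suppose that $\mathcal A$ and the partitions $T^{-t}Q$, $t\in\mathbb Z$, are jointly independent. Then every finite block $Q_a^b$ is independent of*
$$\mathcal T=\bigcap_{m\geq0}(\mathcal A\vee P_m^\infty).$$

*Proof.* For an invariant $\sigma$-algebra $\mathcal F$, recall the standard identities
$$h(P|\mathcal F)=\lim_n\tfrac1nH(P_0^{n-1}|\mathcal F)=\inf_n\tfrac1nH(P_0^{n-1}|\mathcal F)=H(P|P_1^\infty\vee\mathcal F).$$
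The $\sigma$-algebra $\mathcal T$ is invariant, and $\mathcal A\subset\mathcal T\subset\mathcal A\vee P_1^\infty$. Therefore $h(P|\mathcal T)=h(P|\mathcal A)$.

By the chain rule,
$$H(P_0^{n-1}|\mathcal F)=H(Q_0^{n-1}|\mathcal F)+H(P_0^{n-1}|Q_0^{n-1}\vee\mathcal F).$$
The last term does not increase when $\mathcal F$ grows. Hence
$$H(Q_0^{n-1}|\mathcal A)-H(Q_0^{n-1}|\mathcal T)\le H(P_0^{n-1}|\mathcal A)-H(P_0^{n-1}|\mathcal T)=o(n).$$
Thus $h(Q|\mathcal T)\ge h(Q|\mathcal A)=H(Q)$. The infimum formula now gives
$$H(Q_0^{n-1}|\mathcal T)\ge nH(Q)=H(Q_0^{n-1})$$
for every $n$. So $Q_0^{n-1}$ is independent of $\mathcal T$. Since $\mathcal T$ is invariant, the same holds for every $Q_a^b$. ∎

*Proof of Theorem 3.1.*

**Step 1: an extremal measure.** Put
$$\mathcal H=\{K\in2^X:\ \rho\text{ is constant on }K,\ \pi(K)=Y\}.$$
This set is compact, and it is nonempty because it contains the fibres of $\rho$. The map $K\mapsto f(K)$ is a homeomorphism of $\mathcal H$.

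Take a dense sequence $(a_j)_{j\geq1}$ in $X$ and set $\Psi(K)=\sum_j2^{-j}d(a_j,K)$. Then $\Psi$ is continuous, and $K'\subsetneq K$ implies $\Psi(K')>\Psi(K)$. Choose an invariant probability measure $\kappa$ on $\mathcal H$ that maximizes $\int\Psi\,d\kappa$. It has the following property.

> **(R)** If $\lambda$ is an invariant probability measure on $\{(K,K')\in\mathcal H^2:K'\subset K\}$ with first marginal $\kappa$, then $K'=K$ almost surely.

Indeed, the second marginal is invariant, so $\int(\Psi(K')-\Psi(K))\,d\lambda\le0$. The integrand is nonnegative and vanishes only when $K'=K$.

We show that $\kappa$-almost every $K$ satisfies the theorem.

**Step 2: semi-openness.** For $K\in\mathcal H$ let
$$K^*=\{x\in K:\ \pi(K\cap V)\text{ has nonempty interior for every open }V\ni x\}.$$
This set is closed, and $(fK)^*=f(K^*)$.

Fix countable bases of nonempty open sets in $X$ and $Y$. The set $K\setminus K^*$ is covered by countably many compact sets $K\cap\overline V$ with nowhere dense image. So $\pi(K\setminus K^*)$ is meagre. It follows that $\pi(K^*)$ is compact and residual, hence equal to $Y$. Thus $K^*\in\mathcal H$.

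For open $U\subset X$, we have $K^*\cap U\ne\emptyset$ if and only if there are basic open sets $V\subset X$ and $O\subset Y$ with
$$\overline V\subset U\quad\text{and}\quad O\subset\pi(K\cap\overline V).$$
The forward implication follows from the definition. The converse follows because $\pi(K\setminus K^*)$ is meagre. For fixed $V$ and $O$, the displayed condition is closed in $K$. Therefore $K\mapsto K^*$ is Borel.

Apply (R) to the distribution of $(K,K^*)$ under $\kappa$. We get $K^*=K$ almost surely, which is (a).

**Step 3: stable sets with large projections.** Fix $\varepsilon>0$. For $x\in K\in\mathcal H$ put
$$W(K,x)=\{x'\in K:\ d(f^tx,f^tx')\le\varepsilon/2\text{ for all large }t\},$$
and let $\overline W(K,x)$ be its closure. Then $\overline W(fK,fx)=f(\overline W(K,x))$. For open $U$, the set of $(K,x)$ with $W(K,x)\cap U\neq\emptyset$ is a projection of a $\sigma$-compact set. Hence $\overline W$ is Borel.

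Enumerate the base of $Y$ as $U_1,U_2,\dots$. Fix $r$, and take $N$ from (S1) for $U_1,\dots,U_r$. Let $\Omega=\{0,\dots,r\}^{\mathbb Z}$, with the shift $\sigma$ and the uniform Bernoulli measure $\beta$. For $1\le j\le r$ put
$$E_j=\{\xi\in\Omega:\ \xi_0=j,\ \xi_t=0\text{ for }0<|t|<N\}.$$
For each $\xi$, the times $t$ with $\sigma^t\xi\in\bigcup_jE_j$ are at least $N$ apart. By (S1), invertibility and compactness, some $y\in Y$ satisfies $g^ty\in\overline{U_j}$ whenever $t\in\mathbb Z$ and $\sigma^t\xi\in E_j$.

Every $K\in\mathcal H$ projects onto $Y$. Consequently the compact set
$$\mathcal X=\{(K,\xi,x):\ x\in K\in\mathcal H,\ \ \pi(f^tx)\in\overline{U_j}\text{ whenever }\sigma^t\xi\in E_j\},$$
with the homeomorphism $T(K,\xi,x)=(fK,\sigma\xi,fx)$, factors onto $\mathcal H\times\Omega$. Invariant measures lift through factor maps of compact systems. Choose a $T$-invariant measure $\mu$ projecting to $\kappa\times\beta$.

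**Claim.** For $\mu$-almost every $(K,\xi,x)$, the set $\pi(W(K,x))$ meets each of $\overline{U_1},\dots,\overline{U_r}$.

To prove this, take a finite Borel partition $\mathcal D$ of $X$ into sets of diameter at most $\varepsilon/2$. Write $\mathcal D(x)$ for the atom containing $x$. On $\mathcal X$, let $\mathcal A$ be generated by the coordinate $K$. Let $Q$ be the partition according to $\xi_0$, and let $P$ be the partition according to $(\xi_0,\mathcal D(x))$. The hypotheses of Lemma 3.2 hold.

Fix $j\le r$. Let $B_m\subset\mathcal X$ be the event that there is $x'\in K$ with
$$\pi(x')\in\overline{U_j}\quad\text{and}\quad f^tx'\in\overline{\mathcal D(f^tx)}\ \text{ for all }t\ge m.$$
By compactness, this is a closed condition on $\big(K,(\mathcal D(f^tx))_{t\ge m}\big)$. So $B_m\in\mathcal A\vee P_m^\infty$. The events $B_m$ increase with $m$, and hence $B=\bigcup_mB_m$ belongs to $\mathcal T$.

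Taking $x'=x$ shows that $B$ contains the event $\{\xi\in E_j\}$. By Lemma 3.2,
$$0=\mu\big(B^c\cap\{\xi\in E_j\}\big)=\mu(B^c)\,\beta(E_j).$$
Since $\beta(E_j)>0$, we get $\mu(B)=1$. Any witness $x'$ for $B_m$ lies in $W(K,x)$. This proves the claim.

**Step 4: passing to the limit.** Keep $\varepsilon$ fixed. Let $\lambda_r$ be the distribution of $(K,\overline W(K,x))$ under the measure $\mu$ constructed for $r$. It is invariant and has first marginal $\kappa$. By the claim, it is concentrated on the closed set
$$\Gamma_r=\{(K,K')\in\mathcal H\times2^X:\ K'\subset K,\ \pi(K')\cap\overline{U_j}\ne\emptyset\text{ for }j\le r\}.$$
These sets decrease. Any weak* limit point of $(\lambda_r)$ is therefore concentrated on $\bigcap_r\Gamma_r$. On this intersection $\pi(K')=Y$, so $K'\in\mathcal H$. By (R), every limit point is concentrated on the diagonal. Hence
$$\lambda_r\{d_H(K,K')<\varepsilon\}\longrightarrow1.\tag{3}$$

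Let $\mathcal G_\varepsilon$ be the set of $K\in\mathcal H$ that satisfy (b) for this $\varepsilon$. It is an $F_\sigma$ set: bounding $|F|$ and fixing the starting time gives a closed condition.

Suppose $d_H(K,\overline W(K,x))<\varepsilon$. Then finitely many open $\varepsilon$-balls with centres in $W(K,x)$ cover $K$, and their centres show that $K\in\mathcal G_\varepsilon$. By (3), $\kappa(\mathcal G_\varepsilon)=1$. Taking $\varepsilon=1,\frac12,\frac13,\dots$ proves (b) for almost every $K$.

**Step 5: (b) implies (c).** Let $C\in2^K$, $l\geq1$ and $0<\varepsilon<1/l$. Take $F$ from (b). The set $\{u\in F:d(u,C)\le\varepsilon\}$ is within $\varepsilon$ of $C$ and belongs to the open set (1). So each of these open sets is dense in $2^K$. ∎

If $Y$ has no isolated points, then (a) shows that $K$ has none. In that case Lemma 2.1 applies to $K$.

## 4. Proof of Theorem A

Let
$$\widehat X=\{(x_t)_{t\in\mathbb Z}:\ f(x_t)=x_{t+1}\text{ for all }t\},$$
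with the shift homeomorphism, and define $\widehat Y$ in the same way. The coordinatewise map $\widehat\pi:\widehat X\to\widehat Y$ is onto. To lift $(y_t)$, lift $y_{-k}$, follow its forward orbit, and take a diagonal limit as $k\to\infty$.

Since $g$ is onto, each coordinate map $\widehat Y\to Y$ is onto. Also, for all large $k$, a given nonempty open subset of $\widehat Y$ contains a set
$$\{\widehat y:\ y_{-k}\in U\}\tag{4}$$
with $U$ nonempty and open. It follows that $\widehat Y$ satisfies (S1).

For $n\ge2$, let $D_n\subset\widehat Y^n$ consist of the tuples whose zeroth coordinates are $\delta_n$-apart, with $\delta_n$ from Lemma 2.2. Let $D_1$ consist of the points whose zeroth coordinate is transitive. These are $G_\delta$ sets.

They are also dense. Given sets of the form (4) with a common $k$, use Lemma 2.3 to choose the coordinates at time $-k$. Applying $g^k$ preserves both transitivity and the property of being $\delta_n$-apart.

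Apply Theorem 3.1 to $\widehat\pi$, with $\Theta$ a single point, to obtain $K\subset\widehat X$. By semi-openness, the preimage $R_n\subset K^n$ of $D_n$ is residual. Lemma 2.1 and Theorem 3.1(c) give an increasing sequence of mean proximal Cantor sets whose union $\widehat M$ is dense in $K$. All $n$-tuples of distinct points of $\widehat M$ lie in $R_n$.

The condition for $n=2$ shows that $\widehat x\mapsto\pi(x_0)$ is injective on $\widehat M$. Hence $M=\{x_0:\widehat x\in\widehat M\}$ is a Mycielski set on which $\pi$ is injective. Since $\widehat\pi(K)=\widehat Y$, the set $\pi(M)$ is dense. It consists of transitive points by the condition for $n=1$. By (U1) and (U2), both $M$ and $\pi(M)$ are fully scrambled. ∎

## 5. Proof of Theorem B

### Part 1

By Lemma 2.3, choose a transitive point $y\in Y$ such that $\{y,p\}$ is mean proximal and
$$(g^{k_1}y,\dots,g^{k_n}y,p)\text{ is }\delta_n\text{-apart for all }n\geq2\text{ and all distinct }k_1,\dots,k_n\geq0.\tag{5}$$

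By compactness and Zorn's lemma, there is a minimal member $Z$ of the family of closed invariant subsets of $X$ that project onto $Y$. Choose $z\in Z$ with $\pi(z)=y$. Then $\omega(z)\subset Z$ and $\pi(\omega(z))=\omega(y)=Y$. Hence $\omega(z)=Z$.

The space $Z$ has no isolated point. Such a point would be visited twice by the orbit of $z$, which would make $Z$, and hence $Y$, finite.

Since $\{y,p\}$ is mean proximal, the empirical measures of $y$ converge along a subsequence to the point mass at $p$. Along a further subsequence, the empirical measures of $z$ converge to an invariant measure $\nu$ on $\pi^{-1}(p)$. By hypothesis, for every $k$ the continuous functions
$$x\mapsto\operatorname{diam}\{x,\dots,f^kx\},\qquad x\mapsto\operatorname{diam}\{p,\pi x,\dots,\pi f^kx\}$$
vanish $\nu$-almost everywhere. So, for every nonempty finite subset $C$ of the orbit of $z$, both $C$ and $\pi(C)\cup\{p\}$ are mean proximal. Such a set $C$ is also uniformly recurrent, since $z\in\omega(z)$.

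Write $C^{[k]}=C\cup fC\cup\dots\cup f^kC$. Let $\mathcal Q$ consist of those $C\in2^Z$ such that, for all $k$:

- $C^{[k]}$ is mean proximal and uniformly recurrent;
- $\pi(C^{[k]})\cup\{p\}$ is mean proximal.

This is a $G_\delta$ set. It contains every nonempty finite subset of the orbit of $z$, so it is dense.

Next fix $r\ge1$ and a list of $n\ge2$ distinct pairs
$$(i_1,k_1),\dots,(i_n,k_n)\in\{1,\dots,r\}\times\mathbb N_0.$$
Consider the set of $(x_1,\dots,x_r)\in Z^r$ such that every $\pi(x_i)$ is transitive and
$$(\pi f^{k_1}x_{i_1},\dots,\pi f^{k_n}x_{i_n},p)\text{ is }\delta_n\text{-apart}.\tag{6}$$
This is a $G_\delta$ set. By (5), it contains $(f^{a_1}z,\dots,f^{a_r}z)$ whenever the $a_i$ are pairwise more than $\max_sk_s$ apart. Such tuples are dense because $\omega(z)=Z$. Intersecting over the countably many lists gives a residual set $R_r\subset Z^r$.

Take $C_1\subset C_2\subset\cdots$ from Lemma 2.1 and put
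$$M=\bigcup_kC_k^{[k]}.$$
By (6), the map $(x,k)\mapsto\pi f^kx$ is injective on $(\bigcup_jC_j)\times\mathbb N_0$. Hence $\pi|_M$ is injective, and each $C_k^{[k]}$ is a Cantor set. These Cantor sets increase, and they are mean proximal and uniformly recurrent.

The set $M$ is invariant and dense in $Z$, so $\pi(M)$ is dense in $Y$. All points of $\pi(M)$ are transitive. Finally, the definition of $\mathcal Q$, together with (6) and (U2), shows that $M$ and $\pi(M)\cup\{p\}$ are fully scrambled. ∎

### Part 2

Put $\varphi(u)=d(u,hu)$. By hypothesis and Birkhoff's theorem, the averages of $\varphi$ along the orbit of some $a\in F$ have a positive limit. In particular $a$ is not fixed, so $\varphi(a)>0$. Hence there is $c\in(0,1]$ such that
$$\sum_{j<\ell}\varphi(h^ja)\ge c\ell\qquad\text{for all }\ell\ge0.$$

On $X=\{0,1\}^{\mathbb N_0}\times F$ define the continuous map
$$f(y,u)=\begin{cases}(\sigma y,hu),&y_0=y_1,\\(\sigma y,a),&y_0\ne y_1.\end{cases}$$
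Use the sum metric, scaled so that sequences with different zeroth symbols are at distance at least $1$. The first projection is a factor map. Its fibres over $0^\infty$ and $1^\infty$ are copies of $(F,h)$.

Let $x=(y,u)$ with $y$ nonconstant. Call $t$ a *switch* if $y_t\ne y_{t+1}$. If $t$ is a switch, the second coordinate at time $t+1$ is $a$. If moreover $t+1,\dots,t+\ell$ are not switches, then
$$\sum_{s=t}^{t+\ell}d(f^sx,f^{s+1}x)\ge1+\sum_{j<\ell}\varphi(h^ja)\ge c(\ell+1).$$
Cutting time at the switches gives
$$\liminf_{m\to\infty}\frac1m\sum_{s<m}d(f^sx,f^{s+1}x)\ge c.$$
Thus $x\ne fx$, and $(x,fx)$ is not a DC1 pair. So no invariant DC1-scrambled set contains $x$. ∎

## 6. Proofs of Theorem C and Corollary D

### Theorem C

**1 implies 2.** Let $S$ be piecewise syndetic with constant $G$. Suppose it is an independence set for disjoint closed sets $A_0,A_1\subset X$. Put $\Sigma=\{0,1\}^{\mathbb Z}$, and let $\widehat X$ be as in Section 4.

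Let $\Theta$ be the set of $\theta\in\Sigma$ that have no $G$ consecutive zeros and satisfy the following condition: for every $b\in\Sigma$, some $\widehat x\in\widehat X$ has
$$x_t\in A_{b_t}\quad\text{whenever }\theta_t=1.\tag{7}$$
The set $\Theta$ is invariant under $\sigma$ and $\sigma^{-1}$. It is closed by compactness of $\widehat X$.

It is also nonempty. Shift the indicator of $S$ to the centres of longer and longer intervals witnessing piecewise syndeticity, and let $\theta$ be a limit point. Then $\theta$ has no $G$ consecutive zeros. Each finite part of (7) is realized by an orbit segment, by independence. A diagonal limit realizes all of (7).

The triples $(\theta,b,\widehat x)\in\Theta\times\Sigma\times\widehat X$ that satisfy (7) form an invertible system factoring onto $\Theta\times\Sigma$. The full shift satisfies (S1). Theorem 3.1 therefore gives a compact set $K$ of such triples, with a common $\theta$, that maps semi-openly onto $\Sigma$. The mean proximal sets are residual in $2^K$.

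Fix $n\geq2$. Call $t\ge0$ *good* for $(b^1,\dots,b^n)\in\Sigma^n$ if, for all $i\ne j$, there is $s\in[t,t+nG)$ with
$$\theta_s=1\quad\text{and}\quad b^i_s\ne b^j_s.$$
The tuples whose good times have upper density $1$ form a $G_\delta$ set $D_n$.

To see that $D_n$ is dense, list the nonnegative positions of the ones in $\theta$ as $t_1<t_2<\cdots$. Let $w^i$ be the indicator of $\{t_k:k\equiv i\pmod n\}$. Every interval $[t,t+nG)$ with $t\ge0$ contains $n$ consecutive terms $t_k$. So every $t\ge0$ is good for $(w^1,\dots,w^n)$. Hence $D_n$ contains every tuple that agrees with this one at all sufficiently large positions, and such tuples are dense.

Pull the sets $D_n$ back to $K^n$ and apply Lemma 2.1. We obtain a mean proximal Cantor set $C\subset K$ whose $n$-tuples of distinct points project into $D_n$.

Take distinct points $(\theta,b^i,\widehat x^i)\in C$, $1\le i\le n$, and a good time $t$. By (7), for each $i\neq j$ there is $s\in[t,t+nG)$ with
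$$d(f^sx^i_0,f^sx^j_0)\ge\operatorname{dist}(A_0,A_1).$$
By (U3), $(x_0^1,\dots,x_0^n)$ is $\gamma_n$-apart, for a constant $\gamma_n>0$ independent of the chosen points. In particular $(\theta,b,\widehat x)\mapsto x_0$ is injective on $C$. By (U1), its image is a fully scrambled Cantor set.

**2 implies 3.** This is immediate.

**3 implies 1.** Suppose that $S$ is not piecewise syndetic. Then for each $G$ there is $L(G)$ such that every interval of length $L(G)$ contains $G$ consecutive integers outside $S$.

Let $X\subset\{0,1\}^{\mathbb N_0}$ be the closure of the set of all shifts of sequences supported in $S$. Then $S$ is an independence set for the cylinders $[0]$ and $[1]$. In every point of $X$, every window of length $L(G)$ contains $G$ consecutive zeros.

Let $x,x'\in X$. Every window of length $L(L(G))$ contains a window of length $L(G)$ on which $x$ vanishes. That window in turn contains one of length $G$ on which $x'$ also vanishes. So, for every $\delta>0$, the set $\{t:d(\sigma^tx,\sigma^tx')<\delta\}$ has bounded gaps, and hence positive lower density. No pair is $\delta$-apart, so $X$ has no DC1 pair. ∎

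### Corollary D

For (a), let $A_0,A_1$ be the preimages of the two cylinders under the semiconjugacy. Then $k\mathbb N_0$ is an independence set for $(A_0,A_1)$, and Theorem C applies.

Every system with shadowing and positive entropy has a semi-horseshoe; see [K1, Section 4] and the references given there. Every $C^1$ partially hyperbolic diffeomorphism of a closed manifold has a semi-horseshoe [HLXY]. So (b) and (c) follow from (a).

Every positive-entropy affine homeomorphism of a compact metric abelian group has an independence set with bounded gaps for two disjoint closed sets [XZ]. Theorem C then gives (d). ∎

## References

[A] E. Akin, *Lectures on Cantor and Mycielski sets for dynamical systems*, Contemp. Math. 356 (2004).

[BHR] F. Blanchard, B. Host, S. Ruette, *Asymptotic pairs in positive-entropy systems*, Ergodic Theory Dynam. Systems 22 (2002).

[D] T. Downarowicz, *Positive topological entropy implies chaos DC2*, Proc. Amer. Math. Soc. 142 (2014).

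[FOW] M. Foryś, P. Oprocha, P. Wilczyński, *Factor maps and invariant distributional chaos*, J. Differential Equations 256 (2014); arXiv:1209.2170.

[H] J. Doleželová-Hantáková, *Distributional chaos and factors*, arXiv:1409.4917.

[HLXY] W. Huang, J. Li, L. Xu, X. Ye, *The existence of semi-horseshoes for $C^1$ partially hyperbolic diffeomorphisms*, Adv. Math. 381 (2021).

[HLY] W. Huang, J. Li, X. Ye, *Stable sets and mean Li–Yorke chaos in positive entropy systems*, J. Funct. Anal. 266 (2014).

[HY] W. Huang, X. Ye, *A local variational relation and applications*, Israel J. Math. 151 (2006).

[K1] N. Kawaguchi, *Distributionally chaotic maps are $C^0$-dense*, arXiv:1904.00366.

[K2] N. Kawaguchi, *Shadowing, transitivity and a variation of omega-chaos*, arXiv:2307.06512.

[KL] D. Kerr, H. Li, *Independence in topological and $C^*$-dynamics*, Math. Ann. 338 (2007).

[LLT] J. Li, J. Li, S. Tu, *Devaney chaos plus shadowing implies distributional chaos*, Chaos 26 (2016), 093103.

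[LLX] J. Li, J. Lü, Y. Xiao, *A dynamical version of Kuratowski–Mycielski Theorem and invariant chaotic sets*, arXiv:1801.10266.

[OW] P. Oprocha, P. Wilczyński, *Distributional chaos via semiconjugacy*, Nonlinearity 20 (2007).

[P] R. Pikuła, *On some notions of chaos in dimension zero*, Colloq. Math. 107 (2007).

[XZ] L. Xu, J. Zheng, *Weak horseshoe with bounded-gap-hitting times*, arXiv:1912.11307.
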